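\documentclass[12pt]{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{alg}{Algorithm}[section]
\newtheorem{df}[alg]{Definition}
\newtheorem{ex}[alg]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{plain}
\newtheorem{lma}[alg]{Lemma}
\newtheorem{thm}[alg]{Theorem}
\newtheorem{prp}[alg]{Proposition}
\newtheorem{crl}[alg]{Corollary}

\newcommand\E{\mathcal E}
\newcommand\G{\mathcal G}
\newcommand\M{\mathcal M}
\newcommand\N{\mathcal N}
\newcommand\PP{\mathcal P}
\newcommand\SP{\mathcal S}
\newcommand\AR{\mathcal{AR}}
\newcommand\lF{\mathsf F}
\newcommand\lL{\mathsf L}
\newcommand\fl[1]{\lfloor #1/2\rfloor}
\newcommand\ce[1]{\lceil #1/2\rceil}
\DeclareMathOperator\refine{ref}
\newcommand\step[2]{\medskip\noindent\textbf{(#1)}\enspace\emph{#2}}

\title{Analysis-suitable refinement of arbitrary T-meshes has linear complexity}
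\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a refinement procedure for bivariate T-splines that accepts arbitrary edge insertions: a marked element may be split in either direction and at any position. The procedure only prolongs existing lines. We prove that the meshes are analysis-suitable, that the T-spline spaces are nested, and that the number of generated elements is linear in the number of marked edges, with a constant that depends only on the degree. We also prove that every planar T-mesh has an analysis-suitable refinement of proportional size whose T-splines span all maximally smooth splines on the given mesh.
\end{abstract}

\section{Introduction}
T-splines \cite{SZBN} allow an edge to be inserted wherever a model or a computation needs one, which makes them attractive for Isogeometric Analysis \cite{HCB,Baz}. The inserted edge is rarely the only change. Further edges are needed to keep the old functions in the new space \cite{Sed04}, and these can spread far from the marked region \cite{DJS}. In addition, the blending functions may be linearly dependent \cite{BCS}. Dependence is ruled out on \emph{analysis-suitable} meshes \cite{LZSHS,BBSV}, but this is one more constraint to be restored after each insertion. The basic question is how much these repairs cost.

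Two kinds of analysis-suitable refinement are in use. The greedy algorithm of Scott, Li, Sederberg and Hughes \cite{SLSH} accepts arbitrary edges and prolongs T-junctions until all constraints hold; see \cite{ZL} for a variant. It terminates, at worst with a tensor-product mesh \cite{HKMP}. We are not aware of a subquadratic bound for it, or for any other algorithm of this generality.

Morgenstern and Peterseim \cite{MP} obtained linear complexity by restricting the insertions. Their initial mesh is uniform, elements are halved, and the level of an element dictates the direction. Their estimate has been carried over to three dimensions \cite{Mor}, to unstructured meshes \cite{MMT} and to hierarchical splines \cite{BGMP}, and it underlies the proof of optimal convergence rates by Gantner and Praetorius \cite{GP}. All these complexity results use that element diameters decay geometrically with the level. They cover neither anisotropic refinement, as needed for layers and edge singularities, nor general T-meshes from design.

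We show that in the plane these restrictions are unnecessary. For every bi-degree $(p,q)$, we give a deterministic algorithm which provides
\begin{enumerate}
\item the insertion of arbitrary edges, without introducing any knot value other than the marked ones,
\item analysis-suitable meshes, sparse Galerkin matrices and nested T-spline spaces,
\item linear complexity: starting from a tensor-product mesh, any sequence of refinements with $m$ marked edges in total adds at most $270(p+1)(q+1)\,m$ nodes (Theorem~\ref{thm: complexity}),
\item the use of an arbitrary initial T-mesh, after a conversion of linear size that preserves all maximally smooth splines on it (Theorem~\ref{thm: arbitrary}).
\end{enumerate}
The last item means that, up to a factor depending on the degree, analysis-suitable T-splines can reproduce any maximally smooth spline construction on a T-mesh with the same number of elements.

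The algorithm uses no levels and no lengths. It groups the mesh into blocks with a bounded number of lines and keeps the line ends in each block sparse. The idea of passing on a fraction of the lines to the next block is borrowed from fractional cascading \cite{CG}, and overfull blocks are split as in B-trees \cite{BM}. The cost is bounded by a potential argument in the sense of \cite{Tar}. For nestedness we identify the T-spline space with a full spline space. This identification is due to Li and Scott \cite{LS} for bicubic splines and was studied for general degrees by Bressan, Buffa and Sangalli \cite{BBS}; we include a proof for our meshes.

Section~\ref{sec: refinement} defines the admissible meshes and the algorithm. Section~\ref{sec: AS} proves analysis-suitability, Section~\ref{sec: nestedness} nestedness, and Section~\ref{sec: complexity} the complexity estimate. Section~\ref{sec: overlay} treats arbitrary T-meshes and overlays, and Section~\ref{sec: conclusion} lists what remains open. The complexity estimate depends only on Section~\ref{sec: refinement}.

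\section{Adaptive mesh refinement}\label{sec: refinement}
This section defines the algorithm and the class of meshes that it preserves. We construct the extended (B\'ezier) mesh first and recover the T-mesh from it. Throughout, $p,q\ge1$. Every statement on vertical objects has a horizontal counterpart, obtained by exchanging the two coordinates together with $p$ and $q$.

\begin{df}[Domain, T-mesh]
Let $D\coloneqq[0,M]\times[0,N]$ and $\Omega\coloneqq[-p,M+p]\times[-q,N+q]$. The \emph{frame lines} are the lines $x\in\{-p,\dots,0,M,\dots,M+p\}$ and $y\in\{-q,\dots,0,N,\dots,N+q\}$, restricted to $\Omega$. A \emph{T-mesh} is a partition of a rectangle into finitely many closed axis-parallel rectangles, called \emph{elements}. Its vertical (horizontal) \emph{skeleton} is the union of all vertical (horizontal) element sides. The connected components of either skeleton are \emph{segments}. The points common to both skeletons are \emph{nodes}, and $\N(\cdot)$ denotes the set of nodes.
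\end{df}

\begin{df}[Layout]
Consider a partition of $\Omega$ into finitely many \emph{blocks} $Q=I\times J$. The intervals $I,J$ have the form $[a,b)$, except that they are closed at the right and upper boundary of $\Omega$. Each endpoint of $I$ lies in $(0,M)\cup\{-p,M+p\}$, and likewise for $J$. Two blocks that follow each other on the vertical line with abscissa $x$ are \emph{neighbours along $x$}.

A \emph{layout} assigns to each block a finite set $V(Q)\subset I\cap(0,M)$ of \emph{full} vertical lines, and likewise a set $H(Q)$ of full horizontal lines. A line $x\in I\setminus V(Q)$ is \emph{loose} in $Q$ if it is full in a neighbour of $Q$ along $x$. We require that a loose line is full in only one of the two neighbours. The \emph{slice} of $x$ in $Q$ is $\{x\}\times\overline J$.
\end{df}

\begin{df}[Words]
The \emph{vertical word} of a block lists its full and loose vertical lines from left to right, with the letter $\lF$ for a full line and $\lL$ for a loose one. Set $k\coloneqq p+1$ for vertical words and $k\coloneqq q+1$ for horizontal words. Three successive letters $\lL$ form a \emph{crowded triple} if fewer than $4k$ letters $\lF$ stand between the first and the third. A word is \emph{admissible} if
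\begin{itemize}
\item[(A1)] it contains at least $3k$ letters $\lF$,
\item[(A2)] it contains no crowded triple,
\item[(A3)] it has at most $12k$ letters.
\end{itemize}
\end{df}

\begin{df}[Admissible mesh]
Take a layout in which all words are admissible. For each loose line of each block $Q$, choose a \emph{stub}: a closed subinterval of its slice, attached to the side of $Q$ beyond which the line is full. The other endpoint of the stub is called an \emph{end}. The frame lines, the slices of the full lines and the stubs form a skeleton.

The \emph{tail} of a vertical (horizontal) end is the shortest closed part of its segment that starts at the end and contains $q+1$ nodes ($p+1$ nodes). The skeleton, together with the layout, is an \emph{admissible mesh} $\E$ if
\begin{itemize}
\item[(A4)] each end is a node, and its tail lies in $Q\cap\operatorname{int}D$, where $Q$ is the block of the stub,
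\item[(A5)] no vertical tail meets a horizontal tail.
\end{itemize}
The \emph{associated T-mesh} $\G(\E)$ is obtained by shortening the segments: each vertical end is moved back by $\ce q$ nodes, and each horizontal end by $\ce p$ nodes.
\end{df}

\begin{rem}
The segments of $\E$ terminate only at ends or on $\partial\Omega$. By (A4) and (A5), each endpoint of a segment of $\E$ or $\G(\E)$ lies on $\partial\Omega$ or in the relative interior of a perpendicular segment. Hence no face has a re-entrant corner, and both $\E$ and $\G(\E)$ are T-meshes. Only parts of tails are removed, so the slices of all full lines belong to $\G(\E)$. Our use of the word `admissible' differs from that in \cite{MP} and \cite{BBSV}.
\end{rem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[blue!7] (0,0) rectangle (6,4);
\draw[dashed] (0,0) rectangle (6,4);
\foreach \x in {.6,1.2,1.8,2.4,3,4.8,5.4} \draw (\x,-.3)--(\x,4.3);
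\foreach \y in {.4,1.2,1.6,2,2.4,3.2,3.6} \draw (-.3,\y)--(6.3,\y);
\draw (-.3,.8)--(3,.8) (3.9,-.3)--(3.9,2.4);
\draw[ultra thick,red] (1.2,.8)--(3,.8) (3.9,1.2)--(3.9,2.4);
\fill (1.8,.8) circle (2.2pt) (3.9,1.6) circle (2.2pt);
\foreach \x in {.6,1.2,1.8,2.4,3,4.8,5.4} \node at (\x,-.6) {$\lF$};
\node at (3.9,-.6) {$\lL$};
\end{tikzpicture}
\caption{Sketch of a block and its vertical word for $p=q=3$, with fewer lines than (A1) demands. The tails are thick, and the dots are the T-junctions of $\G(\E)$.}
\end{figure}

\begin{ex}\label{ex: tensor}
A tensor-product mesh with at least $3(p+1)$ vertical and $3(q+1)$ horizontal lines through the interior of $D$, at arbitrary positions, is admissible. In each direction we form groups of between $3k$ and $6k$ consecutive lines, and we let these groups define the blocks. All lines are full, and $\G(\E)=\E$.
\end{ex}

\begin{df}[Marking]
A \emph{marked edge} is a vertical or horizontal line segment that splits an element $K\subseteq D$ of $\G(\E)$ into two rectangles. A \emph{marking} $\M$ is a set of marked edges with at most one vertical and one horizontal edge per element.
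\end{df}

The refinement is composed of two elementary operations.

\begin{alg}[Filling]\label{alg: fill}
Given $x\in(0,M)$ and a chain of blocks that are consecutive along $x$, make $x$ full in all blocks of the chain. Then treat each of the at most two blocks $Q$ next to the chain as follows.
\begin{enumerate}
\item If $x$ is now full in both neighbours of $Q$, make $x$ full in $Q$.
\item If $x$ was neither full nor loose in $Q$, it has become loose. Choose $q+1$ adjacent letters $\lF$ in the horizontal word of $Q$. Draw the stub across these lines and let it end on the last one that it reaches.
\end{enumerate}
Whenever a loose line becomes full, its stub is absorbed by the slice.
\end{alg}

\begin{alg}[Cutting]\label{alg: cut}
Given a block $Q$, choose $x\in V(Q)$ such that
\begin{enumerate}
\item at least $3(p+1)$ elements of $V(Q)$ are $<x$, and at least $3(p+1)$ are $\ge x$,
\item no horizontal tail $[s,t]\times\{y\}$ in $Q$ satisfies $s<x\le t$.
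\end{enumerate}
Split $Q$ at $x$ into two blocks. The vertical lines are distributed between them, and both inherit $H(Q)$. A loose horizontal line remains loose in the block that contains its tail. If its stub traverses the other block, the line becomes full there. The skeleton is not changed.
\end{alg}

\begin{alg}[Refinement]\label{alg: refinement}
Given an admissible mesh $\E$ and a marking $\M$, the \emph{vertical pass} reads as follows.
\begin{enumerate}
\item For each vertical edge $\{x\}\times[y,y']\in\M$, fill $x$ in the blocks that meet this edge.
\item While the vertical word of some block contains a crowded triple, fill the middle line of the triple in that block. We call this a \emph{promotion}.
\item While the vertical word of some block has more than $12(p+1)$ letters, cut that block.
\end{enumerate}
The mesh $\refine(\E,\M)$ is the result of the vertical pass followed by the horizontal pass. All choices may be made by any fixed rule.
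\end{alg}

\begin{ex}
For $p=1$, the vertical word $\lF\lF\lF\lL\lF\lF\lL\lF\lL\lF\lF$ contains a crowded triple. A promotion turns it into $\lF\lF\lF\lL\lF\lF\lF\lF\lL\lF\lF$. The end of the promoted line moves on to the next block, where it may cause another promotion.
\end{ex}

\begin{prp}\label{prp: works}
Algorithm~\ref{alg: refinement} terminates, and $\E'\coloneqq\refine(\E,\M)$ is an admissible refinement of $\E$. The T-mesh $\G(\E')$ refines $\G(\E)$ and contains all marked edges. Each new edge is collinear with a marked edge or with an edge of $\G(\E)$.
\end{prp}

The proof is given after two lemmas. The second one is the core of the paper.

\begin{lma}\label{lma: words}
A word with \textup{(A1)} and \textup{(A2)} contains $k$ adjacent letters $\lF$. A word with \textup{(A2)} and at least seven letters $\lL$ contains at least $12k$ letters $\lF$. In particular, an admissible word contains at most six letters $\lL$.
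\end{lma}
\begin{proof}
The letters $\lL$ divide the letters $\lF$ into runs. If there are at most three runs, (A1) gives a run of length at least $k$. Otherwise, two consecutive runs have total length at least $4k$ by (A2). Seven letters $\lL$ enclose three disjoint pairs of consecutive runs.
\end{proof}

\begin{df}[Potential]
Let $g_1,g_2,\dots$ be the numbers of letters $\lF$ between successive letters $\lL$ of a word. The \emph{potential} of the word is
\[\sum_i\varphi(g_i),\qquad\varphi(g)\coloneqq\max\{4k-g,\,0\}.\]
We write $\Phi_v$ and $\Phi_h$ for the total potential of all vertical and all horizontal words of a layout.
\end{df}

\begin{lma}\label{lma: potential}
In a vertical pass, each marked edge increases $\Phi_v$ by at most $8(p+1)$, each promotion decreases $\Phi_v$ by at least $1$, and cuts do not increase $\Phi_v$. No operation of the pass increases $\Phi_h$.
\end{lma}
\begin{proof}
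Since $\varphi$ is nonnegative and nonincreasing, the potential of a word does not grow if an $\lF$ is inserted or an $\lL$ is turned into an $\lF$. Since $\varphi$ is convex, we have
\[\varphi(a)+\varphi(b)-\varphi(a+b)\le\varphi(0)=4k.\]
Hence inserting an $\lL$ between two others costs at most $4k$. Inserting it elsewhere adds at most one term, which is also bounded by $4k$. Filling a chain inserts at most two letters $\lL$, which proves the first claim.

The gaps $a,b$ of a crowded triple satisfy $a+b+1\le4k$. Turning its middle letter into an $\lF$ therefore lowers the potential by
\[\varphi(a)+\varphi(b)-\varphi(a+b+1)=4k+1.\]
The promoted line was already full in one neighbour, so at most one new $\lL$ appears, at a cost of at most $4k$. This proves the second claim.

Filling does not affect the horizontal words. A cut changes only the words of the block that is cut. It divides the vertical word into two parts, which can only remove a term. Each $\lF$ of the horizontal word is passed to both new blocks, and each $\lL$ remains an $\lL$ in exactly one of them. There, the gap to the next $\lL$, if there is one, is at least as large as before.
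\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp: works}]
By symmetry, it suffices to consider a vertical pass. We only use that the inserted edges are vertical line segments in $D$ with abscissae in $(0,M)$.

Steps 1 and 2 leave the blocks and the horizontal words unchanged, so Lemma~\ref{lma: words} provides the letters required in Algorithm~\ref{alg: fill}. The first rule of that algorithm ensures that no loose line is full in both neighbours, and it affects no further block. The tail of a new stub runs from the first to the last of the chosen lines. No loose horizontal line of the block lies between them. Thus this part of the stub contains exactly $q+1$ nodes and meets no horizontal tail. Old vertical tails stay as they are or disappear. Old horizontal tails can only shrink, since their segments gain nodes. Hence (A1), (A4) and (A5) persist. Step 2 terminates by Lemma~\ref{lma: potential}, and (A2) holds afterwards.

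Consider a block $Q$ that is cut in Step 3. By Lemma~\ref{lma: words}, its vertical word contains at least $12(p+1)-5$ letters $\lF$. So at least $6(p+1)-4>6p$ lines satisfy the first condition of Algorithm~\ref{alg: cut}. There are at most six horizontal tails in $Q$. Each excludes at most $p$ full lines, because its left endpoint is one of its $p+1$ nodes. Hence the cut is possible, and each tail lies in one of the new blocks. Their vertical words are shorter than the old one and satisfy (A1) and (A2). Their horizontal words arise by deleting letters $\lL$ or turning them into $\lF$, and so remain admissible. Step 3 therefore ends with an admissible mesh.

Full slices stay full, and they cover the marked edges. An old end either disappears, or stays in place while the part removed in $\G(\E)$ can only shrink. This shows that $\G(\E')$ refines $\G(\E)$ and contains the marked edges. Finally, only marked lines and loose lines are ever filled.
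\end{proof}

\section{Analysis-Suitability}\label{sec: AS}
We recall the definition of analysis-suitability and verify it for $\G\coloneqq\G(\E)$, where $\E$ is admissible. We then describe the mesh inside the support of a T-spline.

\begin{df}[Analysis-Suitability \cite{LZSHS,BBSV}]
A \emph{horizontal T-junction} of $\G$ is an endpoint $T\notin\partial\Omega$ of a horizontal segment. Starting from $T$, follow the horizontal line to its $\ce p$-th further intersection with the vertical skeleton in the direction of the missing edge, and to its $\fl p$-th further intersection in the opposite direction. The closed interval between these two points is the \emph{extension} of $T$. Vertical T-junctions are treated likewise. The mesh is \emph{analysis-suitable} if no horizontal extension meets a vertical one.
\end{df}

\begin{thm}\label{thm: AS}
The T-junction extensions of $\G(\E)$ are the tails of $\E$. In particular, $\G(\E)$ is analysis-suitable, and adding all extensions to it gives $\E$.
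\end{thm}
\begin{proof}
The T-junctions of $\G$ correspond to the ends of $\E$. A horizontal T-junction lies in a tail and has $\ce p$ nodes of this tail on its outer side and $\fl p$ on its inner side. By (A5), none of the nodes of the tail is removed from the vertical skeleton. They are therefore consecutive intersections with the vertical skeleton of $\G$, and the extension equals the tail. The claim follows from (A5).
\end{proof}

\begin{df}[T-splines, cf.\ \cite{Baz,BBSV}]
The \emph{active region} is
\[\AR\coloneqq\bigl[-\fl p,M+\fl p\bigr]\times\bigl[-\fl q,N+\fl q\bigr].\]
The \emph{anchors} are the following points of $\AR$: the nodes of $\G$ if $p$ and $q$ are odd, the midpoints of its horizontal (vertical) edges if only $p$ (only $q$) is even, and the midpoints of its elements if both are even. Here, an edge joins two consecutive nodes of a segment.

For an anchor $c=(c_1,c_2)$, intersect the horizontal line through $c$ with the vertical skeleton of $\G$. The knot vector $X=(x_0<\dots<x_{p+1})$ consists of the $\fl p+1$ nearest abscissae on each side of $c_1$, and of $c_1$ itself if $p$ is odd. The vector $Y=(y_0<\dots<y_{q+1})$ is defined likewise. The \emph{T-spline} $B_c$ is the tensor-product B-spline with knots $X,Y$. Its support is $R_c\coloneqq[x_0,x_{p+1}]\times[y_0,y_{q+1}]$.
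\end{df}

\begin{lma}\label{lma: support}
For every anchor $c$, the following holds in $\E$.
\begin{enumerate}
\item[(a)] If a point of $R_c$ lies on a horizontal (vertical) segment but not in one of its tails, then its ordinate is in $Y$ (its abscissa is in $X$).
\item[(b)] All knot lines $\{x_i\}\times[y_0,y_{q+1}]$ and $[x_0,x_{p+1}]\times\{y_j\}$ belong to the skeleton.
\item[(c)] Each corner of $R_c$, together with its type (lower left etc.), determines $c$.
\end{enumerate}
\end{lma}
\begin{proof}
(a) Call a point \emph{stray} if it violates the claim. Let $z=(z_1,z_2)$ be stray on a horizontal segment. The corresponding segment of $\G$ contains $z$. It does not contain $(c_1,z_2)$, because $z_2\notin Y$. So it has a T-junction $T$ strictly between these two points. The tail of $T$ does not contain $z$. Hence $T$ and the $\fl p$ nodes of the tail on its inner side have abscissae strictly between $c_1$ and $z_1$. At most $\fl p$ entries of $X$ lie in this range, so one of these nodes has its abscissa outside $X$. By (A5), it is stray on its vertical segment, and it is closer to $c$ than $z$.

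The same argument applies to vertical segments. A stray point would thus lead to an infinite sequence of distinct nodes, which is impossible.

(b) The point $(x_i,c_2)$ lies on a vertical segment of $\G$. Suppose that the corresponding segment of $\E$ has its upper end below $y_{q+1}$. The T-junction of this end and the $\ce q$ nodes above it then have ordinates in $[c_2,y_{q+1})$. This interval contains only $\ce q$ entries of $Y$. By (A5), one of these nodes is stray on its horizontal segment, contrary to (a). The other directions are symmetric.

(c) By symmetry, consider the corner $(x_0,y_0)$. We claim that $X$ consists of the first $p+2$ abscissae $x\ge x_0$ for which $(x,y_0)$ is a node with at least $q+1$ nodes above it on its vertical segment. By (b), all $x_i$ have this property.

Let $(x,y_0)$ be a node with $x_0<x<x_{p+1}$ and $x\notin X$. By (a), the part of its vertical segment in $R_c$ is covered by tails of that segment. The two tails of a segment are closed and disjoint, so this part lies in a single tail. If it were the lower tail, the segment would reach $y_{q+1}$, and by (b) the tail would contain $q+2$ nodes. So it is the upper tail, and there are at most $q$ nodes above $(x,y_0)$.

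This proves the claim, and $Y$ is determined likewise. The anchor is recovered from the middle entries of $X$ and $Y$.
\end{proof}

\begin{crl}\label{crl: sparse}
The support of a T-spline meets the supports of at most $3136(p+1)(q+1)$ T-splines.
\end{crl}
\begin{proof}
Let a block $Q=I\times J$ meet $R_c$. If $I\subseteq[x_0,x_{p+1}]$, then Lemma~\ref{lma: support}(a) gives $V(Q)\subseteq X$, which contradicts (A1). The same holds for $J$, and hence $Q$ contains a corner of $R_c$. So each support meets at most four blocks. Counting frame lines, a block contains at most $14(p+1)\cdot14(q+1)$ nodes. By (b) and (c), it is met by at most four times as many supports.
\end{proof}

Galerkin matrices thus have $O(pq)$ nonzero entries per row, as for tensor-product splines.

\section{Nestedness}\label{sec: nestedness}
For a T-mesh $\PP$ that covers $D$, let $\SP(\PP)$ be the space of functions $f$ on $D$ that are polynomials of bi-degree $(p,q)$ on each element and for which $\partial_x^i\partial_y^jf$ is continuous for $i<p$ and $j<q$. The next theorem is a version of the characterizations in \cite{LS,BBS}. As in \cite{LS}, the dimension is bounded by means of smoothing cofactors.

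\begin{thm}\label{thm: basis}
For an admissible mesh $\E$, the restrictions to $D$ of the T-splines of $\G(\E)$ form a basis of $\SP(\E)$.
\end{thm}
\begin{proof}
Let $\SP_0$ be the space of functions on $\mathbb R^2$ that have the above smoothness, are polynomials of bi-degree $(p,q)$ on the elements of $\E$, and vanish outside $\Omega$.

\step1{Restriction to $D$ maps $\SP_0$ bijectively onto $\SP(\E)$.}
For $x\ge M$, any $f\in\SP_0$ has the form $\sum_{i=1}^pg_i(y)(M+i-x)_+^p$. The $g_i$ are related to the traces $\partial_x^jf(M,y)$, $j<p$, by an invertible Vandermonde system. The same formula extends any $f\in\SP(\E)$ across $x=M$, because every horizontal segment that reaches this side continues to $\partial\Omega$. Applying this to the right and left sides, and then to the upper and lower sides of the widened rectangle, gives a unique extension in $\SP_0$.

\step2{An upper bound for $\dim\SP_0$.}
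Let $f\in\SP_0$. Since $\partial_x^p\partial_y^qf$ is constant on each element, $\partial_x^{p+1}\partial_y^{q+1}f$ is a combination of Dirac masses at the nodes. Therefore
\[f(x,y)=\sum_{z\in\N(\E)}\gamma_z\,(x-z_1)_+^p(y-z_2)_+^q\]
with unique coefficients $\gamma_z$. The jump of $\partial_y^qf$ across a horizontal line vanishes outside the segments on that line. Going through these segments from left to right, we obtain $\sum_{z\in h}\gamma_z(x-z_1)^p\equiv0$ for each horizontal segment $h$. So $h$ carries either no nonzero coefficient or at least $p+2$. The analogue holds for vertical segments.

Order the nodes by ordinate first and abscissa second. If $f\ne0$, the first node with $\gamma_z\neq0$ is neither among the last $p+1$ nodes of its horizontal segment nor among the last $q+1$ nodes of its vertical segment. By (A4) and (A5), these two exceptional sets have only the $(p+1)(q+1)$ upper right frame nodes in common. If $\E$ has $n$ nodes, $s_h$ horizontal segments and $s_v$ vertical segments, we conclude that
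\begin{equation}\label{eq: dim}
\dim\SP_0\le n-(p+1)s_h-(q+1)s_v+(p+1)(q+1).
\end{equation}

\step3{The T-splines are linearly independent elements of $\SP_0$.}
They belong to $\SP_0$ by Lemma~\ref{lma: support}(b). The first nonzero coefficient of $B_c$ sits at the lower left corner of $R_c$. These corners are distinct by Lemma~\ref{lma: support}(c).

\step4{The number of anchors equals the right-hand side of \eqref{eq: dim}.}
Set $a\coloneqq\ce p$ and $b\coloneqq\ce q$. The nodes of $\G(\E)$ in $\AR$ are obtained by discarding the first and last $a$ nodes of each horizontal segment of $\E$ and the first and last $b$ nodes of each vertical one. Only the $4ab$ nodes in the corners of the frame are discarded twice. This leaves
\[\nu=n-2as_h-2bs_v+4ab\]
nodes, on $s_h-2b$ horizontal and $s_v-2a$ vertical segments. Hence $\AR$ contains $\nu-(s_h-2b)$ horizontal edges and $\nu-(s_v-2a)$ vertical edges. By Euler's formula, it contains $\nu-(s_h-2b)-(s_v-2a)+1$ elements. Let $\varepsilon\coloneqq p+1-2a$ and $\delta\coloneqq q+1-2b$, which are $1$ for even and $0$ for odd degree. In all four cases, the number of anchors is
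\[\nu-\varepsilon(s_h-2b)-\delta(s_v-2a)+\varepsilon\delta=n-(p+1)s_h-(q+1)s_v+(p+1)(q+1).\qedhere\]
\end{proof}

Together with Proposition~\ref{prp: works}, this gives the following.

\begin{crl}\label{crl: nested}
If $\E'=\refine(\E,\M)$, then the T-spline space of $\G(\E)$ is contained in that of $\G(\E')$.
\end{crl}

\begin{rem}
The proof applies without change if the coordinates are regarded as indices and are mapped to knot values by strictly increasing functions. Repeated knots arise as limits, under which the T-splines converge in $L^2$. The inclusion of the spaces passes to the limit whenever the limiting T-splines of the finer mesh are linearly independent. For open knot vectors on analysis-suitable meshes, this independence is proved in \cite{BBSV}.
\end{rem}

\section{Linear Complexity}\label{sec: complexity}
We now bound the size of the generated meshes. The markings are arbitrary and may depend on all earlier meshes.

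\begin{thm}\label{thm: complexity}
Let $\E_0$ be admissible, and let $\E_{j+1}=\refine(\E_j,\M_j)$ with markings $\M_j$ for $j=0,\dots,\ell-1$. Then
\[\#\N(\E_\ell)\ \le\ \kappa\,\#\N(\E_0)+C_{p,q}\sum_{j=0}^{\ell-1}\#\M_j\]
with $C_{p,q}=270(p+1)(q+1)$ and $\kappa=113$. For the tensor-product meshes of Example~\ref{ex: tensor}, the estimate holds with $\kappa=1$.
\end{thm}

\begin{rem}
The number of nodes of $\E_\ell$ bounds the number of T-splines and the numbers of elements of $\E_\ell$ and $\G(\E_\ell)$. The theorem also gives an estimate in the form used in \cite{MP}. Counting lower left corners shows that a T-mesh with $n$ nodes and $s$ segments has $n-s+1$ elements. If $\E_0$ is a tensor-product mesh, then $\E_\ell$ has at least as many segments as $\E_0$, and so
\[\#\bigl(\G(\E_\ell)\setminus\E_0\bigr)\le2\bigl(\#\G(\E_\ell)-\#\E_0\bigr)\le2C_{p,q}\sum_{j=0}^{\ell-1}\#\M_j.\]
\end{rem}

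The proof needs one geometric observation.

\begin{lma}\label{lma: two blocks}
A marked edge of $\G(\E)$ meets at most two blocks of $\E$.
\end{lma}
\begin{proof}
Suppose that a vertical marked edge $\{x\}\times[y,y']$ meets three blocks. Then an intermediate block $I\times J$ satisfies $x\in I$ and $J\subset(y,y')$. Its full horizontal lines belong to $\G(\E)$ and pass through the interior of the marked element, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: complexity}]\

\step1{The weight of a layout.}
Let $v(Q)$ be the length of the vertical word of $Q$ plus the number of vertical frame lines that meet $Q$. Define $h(Q)$ likewise, and set
\[W\coloneqq\sum_Qv(Q)\,h(Q).\]
The number of nodes is at most $W$. A cut does not increase $W$, since it splits one factor additively and does not increase the other. For admissible words, $v(Q)\le14(p+1)$ and $h(Q)\le14(q+1)$.

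Consider one call of Algorithm~\ref{alg: refinement} on a mesh $\E$, with $m_v$ vertical and $m_h$ horizontal marked edges. Let $\pi_v$ and $\pi_h$ be the numbers of promotions in the two passes.

\step2{The vertical pass.}
By Lemma~\ref{lma: two blocks}, a marked edge creates at most four letters, namely two in the blocks that it meets and two next to them. A promotion creates at most one. So the pass creates
\[n_v\le4m_v+\pi_v\]
letters. All horizontal words are admissible during the pass, and hence $W$ grows by at most $14(q+1)\,n_v$.

\step3{The horizontal pass.}
After the cuts of the vertical pass, a horizontal marked edge may meet more than two blocks. We call all of them but the first and the last its \emph{middle blocks}. Apart from the letters that marked edges create in their middle blocks, the pass creates at most $4m_h+\pi_h$ letters. Each of these adds at most $14(p+1)$ to $W$.

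A letter in a middle block $Q'=I\times J$ adds $v(Q')$. The interval $I$ lies in the interior of the horizontal range of the marked element. Hence $Q'$ meets no vertical frame line, and none of its vertical lines was full there in $\E$. So each vertical letter of $Q'$ was either loose in $\E$ or created in the vertical pass. By Lemmas~\ref{lma: words} and~\ref{lma: two blocks}, the middle blocks of one marked edge contain at most $12$ letters of the first kind.

Moreover, $Q'$ is a middle block of at most $12(q+1)+1$ marked edges. Indeed, fix $x\in I$. These edges lie in distinct elements of $\G(\E)$ whose interiors meet $\{x\}\times J$ in $D$. Such elements are separated by the at most $12(q+1)$ horizontal lines in the word of the block of $\E$ that contains $Q'$. Altogether, the middle blocks add at most $12m_h+(12(q+1)+1)\,n_v$ to $W$.

\step4{Summation.}
By (2) and (3), one call increases $W$ by at most
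\[27(q+1)(4m_v+\pi_v)+14(p+1)(4m_h+\pi_h)+12m_h.\]
From now on, let $m_v,m_h,\pi_v,\pi_h$ denote the totals over all calls. The potentials are nonnegative, so Lemma~\ref{lma: potential} yields
\[\pi_v\le\Phi_v(\E_0)+8(p+1)m_v,\qquad\pi_h\le\Phi_h(\E_0)+8(q+1)m_h.\]
With $4+8(p+1)\le10(p+1)$ and the same for $q$, we obtain
\[\#\N(\E_\ell)\le W(\E_0)+27(q+1)\Phi_v(\E_0)+14(p+1)\Phi_h(\E_0)+C_{p,q}(m_v+m_h).\]
In Example~\ref{ex: tensor}, both potentials vanish and $W(\E_0)=\#\N(\E_0)$. In general, an admissible word has potential at most $20k$ by Lemma~\ref{lma: words}. Each block of $\E_0$ thus contributes at most $(196+540+280)(p+1)(q+1)$ to the first three terms. By (A1), it contains at least $9(p+1)(q+1)$ nodes. This gives $\kappa=113$.
\end{proof}

\section{Arbitrary T-meshes and overlay}\label{sec: overlay}
This section removes the assumption that the initial mesh is admissible. In contrast to Algorithm~\ref{alg: refinement}, the conversion introduces new knots. They may be chosen equidistant in each element of an intermediate mesh.

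\begin{thm}\label{thm: arbitrary}
For every T-mesh $\PP$ of $D$, there is an admissible mesh $\E$ such that $\G(\E)$ refines $\PP$ on $D$ and
\[\#\N(\E)\ \le\ 2100\,(p+1)(q+1)(p+q+2)\,\#\PP.\]
In particular, $\G(\E)$ is analysis-suitable and its T-spline space contains $\SP(\PP)$.
\end{thm}
\begin{proof}
\step1{Bounding the number of neighbours.}
For a side $e$ of an element, let $\mu(e)$ be the number of nodes in its relative interior, and set $\Psi\coloneqq\sum_e\max\{\mu(e)-1,0\}$. Each node counted here is a corner of exactly two elements, so $\Psi\le2\,\#\PP$.

While some side has $\mu(e)\ge3$, split its element by a perpendicular edge through one of these nodes, but not the first or the last. The contribution of $e$ drops by $2$, and that of the opposite side does not grow. The other endpoint of the new edge adds at most $1$ in an adjacent element. So $\Psi$ decreases. We end with a refinement $\PP'$ that has $r\le3\,\#\PP$ elements, each with at most three neighbours per side.

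\step2{A first layout.}
Take the elements of $\PP'$ as blocks, made half-open, with the sides on $\partial D$ moved out to $\partial\Omega$. In each block choose $3(p+1)$ full vertical and $3(q+1)$ full horizontal lines. Include the left and the lower side unless they lie on $\partial\Omega$. If a line is then full in both neighbours of a block, make it full in that block as well. This creates no further loose lines, and we obtain a layout with (A1).

Every letter of a word stems from a line chosen in the block itself or in one of at most six neighbours. So all words have at most $21k$ letters. Each chosen line causes at most two letters $\lL$. Consequently,
\[W\le23^2(p+1)(q+1)\,r,\qquad\Phi_v\le24(p+1)^2r,\qquad\Phi_h\le24(q+1)^2r.\]

\step3{Making the words admissible.}
We apply Steps 2 and 3 of the vertical pass, and then those of the horizontal pass, to the layout alone. No stubs are drawn. There are then no tails to avoid in a cut, and the two new blocks inherit exactly the full lines of the perpendicular direction. A loose line of that direction stays loose only in the new block through which it enters.

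The proof of Lemma~\ref{lma: potential} and the counting of letters in the proof of Proposition~\ref{prp: works} remain valid. The vertical pass makes all vertical words admissible. It preserves (A1) for the horizontal words and increases neither their lengths nor $\Phi_h$. The horizontal pass then makes all words admissible.

There are at most $24(p+1)^2r$ vertical promotions, each adding at most $23(q+1)$ to $W$. There are at most $24(q+1)^2r$ horizontal ones, each adding at most $14(p+1)$. At the end,
\[W\le(p+1)(q+1)\bigl(529+552(p+1)+336(q+1)\bigr)r\le700\,(p+1)(q+1)(p+q+2)\,r.\]

\step4{Drawing the stubs.}
We draw every stub as in Algorithm~\ref{alg: fill}, which is possible by Lemma~\ref{lma: words}. Each tail spans only adjacent letters $\lF$ of the perpendicular word, and so (A4) and (A5) hold. The resulting mesh $\E$ is admissible and has at most $W$ nodes. The edges of $\PP'$ are covered by full slices and frame lines, so $\G(\E)$ refines $\PP$. The last claim follows from Theorems~\ref{thm: AS} and~\ref{thm: basis}.
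\end{proof}

Theorems~\ref{thm: complexity} and~\ref{thm: arbitrary} combine as follows.

\begin{crl}
Convert an arbitrary T-mesh $\PP$ by Theorem~\ref{thm: arbitrary}, and refine it with arbitrary markings $\M_0,\dots,\M_{\ell-1}$. All resulting T-meshes are analysis-suitable, their T-spline spaces are nested and contain $\SP(\PP)$, and the final mesh has at most $C\bigl(\#\PP+\sum_j\#\M_j\bigr)$ elements. The constant $C$ depends only on $p$ and $q$.
\end{crl}

Hierarchical splines \cite{GJS} and LR-splines \cite{DLP} with simple knots are subspaces of $\SP(\PP)$ for their respective meshes $\PP$. Each such space is therefore contained in an analysis-suitable T-spline space of dimension at most $C\,\#\PP$. In particular, any approximation rate that they achieve with respect to the number of elements, in any norm, is also achieved by analysis-suitable T-splines.

The \emph{overlay} $\E_1\otimes\E_2$ of two meshes is the T-mesh of $D$ formed by the two-dimensional intersections of their elements. The additive bound on its cardinality from \cite{MP} has no anisotropic analogue, since $n$ columns and $n$ rows have an overlay with $n^2$ elements. However, Theorem~\ref{thm: arbitrary} shows that analysis-suitability adds only a constant factor.

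\begin{crl}
Any two admissible meshes $\E_1,\E_2$ have an admissible common refinement with at most $C\,\#(\E_1\otimes\E_2)$ nodes, where $C$ depends only on $p$ and $q$. Its T-spline space contains the T-spline spaces of both meshes.
\end{crl}

\section{Conclusion}\label{sec: conclusion}
In the plane, analysis-suitability and nestedness can be maintained under arbitrary edge insertions at a bounded average cost per edge, and every T-mesh can be made analysis-suitable at linear cost. Linear complexity therefore requires neither isotropy, nor midpoint bisection, nor a structured initial mesh.

Several questions remain. As in \cite{MP}, the estimate concerns the whole sequence of refinements and not a single step. We have not optimized the constants, and we do not know whether the order $pq$ of $C_{p,q}$ is necessary. The meshes need not be shape regular, so the proof of optimal convergence rates in \cite{GP} does not carry over directly. Finally, Lemma~\ref{lma: potential} uses that a promotion creates at most one new end. A face in three dimensions can grow into several blocks at once, and that case is open.

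\end{document}
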